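\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Tun}{T_{\mathrm{unlabeled}}}
\DeclareMathOperator{\df}{def}

\title{Regular graphs almost contain every bounded-degree spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otter's formula gives $\alpha^{n-o(n)}$ isomorphism classes of $n$-vertex trees, where $\alpha\approx 2.956$. We show that every regular graph of large degree comes close to containing each tree of small maximum degree. Precisely, if $G$ is a $d$-regular graph and $T$ is a tree of maximum degree $\Delta$, both on $n$ vertices, then $T$ becomes a subgraph of $G$ after the deletion of
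\[
\frac{\Delta n}{d}(\log d)^{O(1)}
\]
edges. No density or expansion is assumed, and the bound is optimal up to the logarithmic factor. Our method also shows that if $G$ is connected, then it has at least $\alpha^n\exp(-n(\log d)^{O(1)}/d)$ non-isomorphic spanning trees. This proves a conjecture of Beke up to the power of the logarithm; the previous error term was $O(n/\log d)$. The main tool is a random embedding procedure that uses discrepancy theory to keep the unused part of the host graph fractionally regular.
\end{abstract}

\section{Introduction}\label{sec:intro}

Which trees occur as spanning trees of a given graph, and how many of them are there? For labeled trees in regular graphs, the second question was answered by McKay~\cite{McKay} and Alon~\cite{Alon}: every connected $n$-vertex $d$-regular graph has $d^{(1-o_d(1))n}$ spanning trees. Much less is known about the shapes of these trees. Write $\Tun(G)$ for the set of isomorphism classes of spanning trees of $G$, and $r_n$ for the number of isomorphism classes of rooted $n$-vertex trees. The benchmark is the complete graph.

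\begin{theorem}[Otter~\cite{Otter}]\label{thm:otter}
There is a constant $\alpha\approx 2.956$ such that
\[
|\Tun(K_n)|=\Theta(n^{-5/2}\alpha^n)\qquad\text{and}\qquad r_n=\Theta(n^{-3/2}\alpha^n).
\]
\end{theorem}

Lee~\cite{Lee} proved that a uniform spanning tree of a connected almost regular graph of large degree lies in any fixed isomorphism class with probability $e^{-\Omega(n)}$, and deduced that $|\Tun(G)|\geq e^{n/2000}$. For regular graphs, Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} improved the probability to $e^{-(1-o_d(1))n}$. Under a minimum degree condition alone, the corresponding problems were treated by Bitonti, Michel and Scott~\cite{BMS} and by Yan and Zhang~\cite{YZ}. Lee also asked whether regular graphs attain Otter's constant as $d\to\infty$. Wang~\cite{Wang} showed this for spectral expanders, and Beke~\cite{Beke} showed it in general.

\begin{theorem}[Beke~\cite{Beke}]\label{thm:beke}
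Every connected $n$-vertex $d$-regular graph $G$ satisfies $|\Tun(G)|\geq(\alpha-o_d(1))^n$. On the other hand, for every large $d$ there are arbitrarily large such graphs with
\[
|\Tun(G)|\leq\alpha^n\exp\left(-\left(\frac52+o_d(1)\right)\frac{n\log d}{d}\right).
\]
\end{theorem}

Beke notes that his method can be pushed to $\alpha^n\exp(-O(n/\log d))$, and conjectures that the truth is $\alpha^n\exp(-O(n\log d/d))$.

These results count trees, and do not locate any prescribed one. Dense graphs above the Dirac threshold~\cite{KSS} and random graphs~\cite{Montgomery} contain every bounded-degree spanning tree, but regularity alone cannot force this. If $G$ is a disjoint union of copies of $K_{d+1}$, then any $n$-vertex tree must lose $n/(d+1)-1$ edges before it fits into $G$. For the path, Magnant and Martin~\cite{MM} conjectured that this example is the worst one. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} confirmed the order of magnitude by partitioning the vertices of every $d$-regular graph into at most $2n/(d+1)$ paths. Our main result is that, up to a logarithmic factor, every bounded-degree tree behaves like the path.

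\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds for all $d\geq3$ and $\Delta\geq1$. Let $G$ be an $n$-vertex $d$-regular graph and let $F$ be an $n$-vertex forest with maximum degree at most $\Delta$. Then there is a bijection $V(F)\to V(G)$ that maps all but at most
\[
\frac{\Delta n}{d}(\log d)^C
\]
edges of $F$ to edges of $G$.
\end{theorem}

The factor $\Delta$ is also necessary; see Section~\ref{sec:concluding}. If $G$ is connected, the preserved edges extend to a spanning tree of $G$. So every bounded-degree tree on $n$ vertices is within $n(\log d)^{O(1)}/d$ edge exchanges of a spanning tree of $G$.

To our knowledge, Theorem~\ref{thm:main} is new even when $F$ consists of copies of one fixed tree $H$ other than a path. Kelmans, Mubayi and Sudakov~\cite{KMS} showed that disjoint copies of $H$ can cover all but $o_d(1)n$ vertices of $G$. For $d=\Omega(n)$, Letzter, Methuku and Sudakov~\cite{LMS} reduced the number of uncovered vertices to $O(1)$, in fact for every bipartite $H$. Theorem~\ref{thm:main} gives $O_H(n(\log d)^C/d)$ for all $d$.

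The proof of Theorem~\ref{thm:main} also yields Beke's conjecture up to the power of the logarithm.

\begin{theorem}\label{thm:count}
There is a universal constant $C$ such that for all $d\geq3$, every connected $n$-vertex $d$-regular graph $G$ satisfies
\[
|\Tun(G)|\geq\alpha^n\exp\left(-\frac nd(\log d)^C\right).
\]
\end{theorem}

An argument that joins the parts of a random vertex partition by matchings, as in~\cite{KMS,Beke}, can lose order $n/\sqrt d$ vertices to fluctuations in the part sizes. Moreover, a subtree can have an unbalanced bipartition, so deleting it from a nearly bipartite region of $G$ can make many other vertices impossible to cover. To reach the scale $n/d$, we must cancel such imbalances almost exactly without knowing the structure of $G$.

We embed in many small rounds, as in the R\"odl nibble~\cite{Rodl}, and maintain a regular edge weighting on the unused vertices. Each round combines three facts. First, a tree with $O(d)$ vertices, for a small enough implied constant, has a random \emph{injective} embedding in which each edge is \emph{exactly} stationary. Second, the normalized adjacency matrix has only $O(n/d)$ large eigenvalues. Hence two embeddings can be spliced at roughly $n/d$ places so that their errors along the corresponding eigenvectors are averaged, and repeated splicing removes these errors. Third, a duality argument shows that all remaining errors can be absorbed by slightly changing the edge weights.

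Several ingredients have precedents. Self-avoiding tree-indexed random walks were used by Sudakov and Vondr\'ak~\cite{SV} and by Wilson~\cite{Wilson}. Our splicing step is a form of necklace splitting (see Hobby and Rice~\cite{HR}), which we derive from the partial coloring theorem of Lovett and Meka~\cite{LM}. We iterate it by the merge-and-reduce scheme of geometric discrepancy theory~\cite{CM}. Describing neighborhood counts by a sparse random sample resembles the fingerprints of~\cite{BBKW}. Finally, the idea of reading rooted trees off a marked backbone, used for Theorem~\ref{thm:count}, comes from~\cite{Wang,Beke}.

\section{Embedding forests while preserving regularity}\label{sec:round}

Throughout, $G$ is the host graph, $d$ is sufficiently large, and $L:=\lceil\log_2d\rceil$. Other logarithms are natural. We write $\tO(x)$ for a quantity of absolute value at most $L^cx$, where $c$ is a universal constant. Inequalities, products and absolute values of vectors are taken coordinatewise, and a scalar added to a vector is added to each coordinate.

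A \emph{kernel} on $U\subseteq V(G)$ is a symmetric nonnegative $U\times U$ matrix $W$ with zero diagonal and all row sums equal to $1$. It is \emph{$D$-flat} if its entries are at most $1/D$, which forces $|U|>D$. A kernel may put weight on non-edges of $G$, and its \emph{defect} is
\[
\df(W):=\sum_{(u,v):\,uv\notin E(G)}W_{uv}.
\]

We now set up one round. Let $W$ be a $D$-flat kernel on $U$ with $L^{c_0}\leq D\leq d$, where $c_0>20$ is a large universal constant. The constants hidden in $O$ and $\tO$ in this section do not depend on $c_0$. Put
\[
N:=|U|,\qquad m:=N/D,\qquad q:=4^L.
\]
Let $k$ be the largest power of two with $k\leq D/L^{20}$, and let $M$ be the smallest multiple of $k$ with $M\geq N/L^4$. Put $\ve:=M/N$. Then $L^{-4}\leq\ve\leq2L^{-4}$ and $M/k=\tO(m)$.

A \emph{shape} is a map $p:\{2,\dots,k\}\to[k]$ with $p(t)<t$. We view it as a rooted tree on $[k]$ in which $p(t)$ is the parent of $t$. A \emph{slot} is an element of $[q]\times[M]$. We order the slots lexicographically and divide them into \emph{blocks} of $k$ consecutive slots. The sets $\{i\}\times[M]$ are called \emph{samples}.

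Each block receives an independent random shape with a prescribed law, which may be deterministic. This defines the parent $p(s)$ of each slot $s$ that is not first in its block. For a first slot we put $p(s):=s$. Let $\iota_s$ be minus the logarithm of the conditional probability of the observed value of $p(s)$, given the earlier parents in its block. These numbers are needed only for Theorem~\ref{thm:count}.

Each slot $s$ will also receive a \emph{location} $x_s\in U$, and we write $x(J):=\{x_s:s\in J\}$. A slot $s$ is \emph{faulty} if $p(s)\neq s$ and $x_{p(s)}x_s\notin E(G)$. A \emph{hybrid} is a set of the form $\{(\sigma(t),t):t\in[M]\}$ whose slots have distinct locations. Its slot $(\sigma(t),t)$ is a \emph{break} if it is first in its block or $\sigma(t)\neq\sigma(t-1)$.

\begin{theorem}\label{thm:round}
In the setting above, there is a random procedure of the following form. It visits the slots in order. At slot $s$, it draws $p(s)$ with fresh randomness from its conditional law given the earlier parents in the block, and then chooses $x_s$. At the end it outputs a hybrid $I$. With probability at least $1/2$, all of the following hold.
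\begin{enumerate}[(1)]
\item $I$ has $\tO(m)$ breaks and at most $16\ve\df(W)+\tO(m)$ faulty slots.
\item $\sum_{s\in I}\iota_s\geq q^{-1}\sum_{s\in[q]\times[M]}\iota_s$.
\item There is a $D'$-flat kernel $W'$ on $U\setminus x(I)$, where
\[
D':=\frac{1-\ve}{1+\ve/L}\,D\qquad\text{and}\qquad\df(W')\leq(1+\ve/L)\df(W)+\tO(m).
\]
\end{enumerate}
\end{theorem}

We first collect the tools for the proof. The first lemma embeds one block. The point is that collisions can be avoided without introducing any bias.

\begin{lemma}\label{lem:stationary}
Let $Q$ be a symmetric nonnegative matrix with zero diagonal, entries at most $1/D$, and row sums $a_v\in[1/4,1]$. Put $\pi:=a/\|a\|_1$. For every shape $p$ on $k\leq D/128$ vertices, there are random pairwise distinct indices $x_1,\dots,x_k$, each with law $\pi$, such that for $t\geq2$,
\[
\Pr[x_{p(t)}=u,\ x_t=v]=\frac{Q_{uv}}{\|a\|_1}\qquad\text{and}\qquad\Pr[x_t=v\mid x_1,\dots,x_{t-1}]\leq8Q_{x_{p(t)}v}.
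\]
The rule for choosing $x_t$ depends on the shape only through $p(2),\dots,p(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
Choose $x_1$ with law $\pi$, and suppose that $x_1,\dots,x_{t-1}$ have been constructed. By induction, any two of them take two specified values with probability at most $8\|\pi\|_\infty/D$.

Fix $u$. Let $\mu$ be the law of the history $\omega=(x_1,\dots,x_{t-1})$ given $x_{p(t)}=u$, and let $\nu(v):=Q_{uv}/a_u$. Note that $\nu(u)=0$. Call $(\omega,v)$ \emph{allowed} if $v$ does not occur in $\omega$. For each $\omega$, the disallowed $v$ have $\nu$-measure at most $4k/D\leq1/4$. For each $v\neq u$, the disallowed $\omega$ have $\mu$-measure at most
\[
\frac{8k\|\pi\|_\infty}{D\pi_u}\leq\frac{32k}{D}\leq\frac14.
\]

Form a network with an arc of capacity $\mu(\omega)$ from the source to each $\omega$, an arc of capacity $2\mu(\omega)\nu(v)$ for each allowed pair, and an arc of capacity $\nu(v)$ from each $v$ to the sink. Consider a cut. Let $\beta$ be the measure of the histories on the source side, and $\beta'$ that of the indices on the sink side. If $\beta+\beta'\leq1$, then the cut has capacity at least $2-\beta-\beta'\geq1$. Otherwise $\max\{\beta,\beta'\}>1/2$, so the allowed pairs across the cut have product measure at least $\beta\beta'-\min\{\beta,\beta'\}/4\geq\beta\beta'/2$. The capacity is then at least $2-\beta-\beta'+\beta\beta'\geq1$.

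Hence there is a flow of value $1$. It is a coupling of $\mu$ and $\nu$ that is supported on allowed pairs and bounded by $2\mu\times\nu$. Choose $x_t$ according to this coupling, given the history. Both displayed properties follow, and $x_t$ has law $\pi$ because $Q$ is symmetric.
\end{proof}

To splice embeddings, we use the partial coloring theorem. It is proved in~\cite{LM} with coordinates arbitrarily close to $\pm1$, and the form below follows by compactness.

\begin{lemma}[Lovett--Meka~\cite{LM}]\label{lem:LM}
Let $\xi\in[-1,1]^h$, let $b_1,\dots,b_j\in\mathbb R^h$, and let $\lambda_1,\dots,\lambda_j\geq0$ satisfy $\sum_i\exp(-\lambda_i^2/16)\leq h/16$. Then there is $\xi'\in[-1,1]^h$ with at least $h/2$ coordinates equal to $\pm1$ such that $|\langle\xi'-\xi,b_i\rangle|\leq\lambda_i\|b_i\|_2$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $\mathcal A$ be a family of at most $8m$ vectors in $\mathbb R^M$, and let $\mathcal B$ be a family of at most $2N$ vectors in $[-1/D,1/D]^M$. Then there is $\xi\in[-1,1]^M$ such that
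\[
\langle\xi,a\rangle=0\quad(a\in\mathcal A),\qquad|\langle\xi,b\rangle|\leq L^{-8}(1+\|b\|_1)\quad(b\in\mathcal B).
\]
Moreover, all but at most $160m$ coordinates of $\xi$ are $\pm1$, and $\xi$ is constant on each part of a partition of $[M]$ into $\tO(m)$ intervals.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Start with $\xi=0$ and the partition of $[M]$ into intervals of length $k$. We keep $\xi$ constant on each interval, and call an interval \emph{active} if its value is not $\pm1$.

If there are at least $160m$ active intervals, apply Lemma~\ref{lem:LM} with one coordinate for each of them, replacing every given vector by its sums over these intervals. Use $\lambda=0$ for $\mathcal A$ and $\lambda=4\sqrt{\log D}$ for $\mathcal B$. This is permitted because $8m+2N/D=10m$, and it at least halves the number of active intervals. If there are fewer than $160m$ active intervals, bisect all of them, or stop if none has length greater than one.

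There are at most $L$ bisection steps, so we end with $M/k+O(Lm)$ intervals. Lemma~\ref{lem:LM} is used at most $L$ times before the first bisection and at most once after each bisection. For $b\in\mathcal B$, the interval sums have absolute value at most $k/D\leq L^{-20}$, so their $\ell_2$-norm is at most $L^{-10}\|b\|_1^{1/2}$. Thus
\[
|\langle\xi,b\rangle|\leq2L\cdot4\sqrt L\cdot L^{-10}\|b\|_1^{1/2}\leq L^{-8}(1+\|b\|_1).\qedhere
\]
\end{proof}

The last tool turns a nearly regular weighting into a kernel.

\begin{lemma}\label{lem:repair}
Let $Q$ be a symmetric nonnegative matrix on $h\geq4$ vertices with zero diagonal and row sums $1+\zeta_v$. Then there are a kernel $W'$ and a nonnegative matrix $K$ such that
\[
W'\leq Q+K,\qquad\max_{u,v}K_{uv}\leq12\|\zeta\|_\infty/h,\qquad\sum_{u,v}K_{uv}\leq9\|\zeta\|_1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Put $\widehat Q_{uv}:=Q_{uv}/(1+\max\{\zeta_u,\zeta_v,0\})$. Its row sums are $1-z_v$, where $0\leq z\leq2|\zeta|+\widehat Q|\zeta|$. Hence $\|z\|_1\leq3\|\zeta\|_1$ and $\|z\|_\infty\leq3\|\zeta\|_\infty$. Let $K_{uv}:=(z_u+z_v)/(h-2)$ for $u\neq v$, and $K_{vv}:=0$. Every row sum of $\widehat Q+K$ equals $1+\|z\|_1/(h-2)$. Dividing by this number gives $W'$.
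\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $\delta_v:=\sum_{u:\,uv\notin E(G)}W_{uv}$, so that $\delta\in[0,1]^U$ and $\|\delta\|_1=\df(W)$. Let $\mathcal V$ be the span of the eigenvectors of $W$ with eigenvalue of absolute value greater than $1/2$. Since $\operatorname{tr}W^2\leq m$, we have $\dim\mathcal V\leq4m$.

We write $\negl$ for a nonnegative vector $\zeta$ with $\|\zeta\|_1+D\|\zeta\|_\infty=\tO(m)$. As $W$ is a $D$-flat kernel,
\begin{equation}\label{eq:negl}
\|\zeta\|_1=\tO(m)\quad\Longrightarrow\quad|W\zeta|\leq\negl.
\end{equation}
For a set $J$ of slots, define the load vectors
\[
\Lambda_J(v):=\sum_{s\in J}W_{vx_s}\qquad\text{and}\qquad\Lambda^-_J(v):=\sum_{s\in J}W_{vx_{p(s)}}.
\]

\medskip\noindent\textbf{The procedure.}
We store a collection of hybrids with pairwise disjoint sets of locations. Each completed sample is stored as a hybrid of level $0$. Whenever two stored hybrids have the same level, we merge them into one hybrid of the next level, as described below, and release the locations that are no longer used. At most $2L$ hybrids are stored while a sample is generated. At the end, one hybrid $I$ of level $2L$ remains, and we output it.

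Suppose that we reach a block $B$. Let $Z_B$ consist of the locations of the stored hybrids and of the earlier blocks of the current sample. Starting from $U\setminus Z_B$, repeatedly delete a vertex whose row sum in the remaining submatrix of $W$ is less than $1/4$. Let $X_B$ be the set of deleted vertices and put $Y_B:=X_B\cup Z_B$. Each vertex of $X_B$ sends weight more than $3/4$ to $Z_B$ and the previously deleted vertices, while the unordered pairs inside $X_B$ have total weight at most $|X_B|/2$. Therefore
\begin{equation}\label{eq:prune}
|X_B|\leq4\langle\one_{X_B},W\one_{Z_B}\rangle\leq4|Z_B|=O(\ve LN).
\end{equation}
Choose the locations in $B$ by applying Lemma~\ref{lem:stationary} to the submatrix of $W$ on $U\setminus Y_B$. By the last assertion of that lemma, we can draw each parent just before the corresponding location. Let $a_B$ and $\pi_B$ be the vectors in the lemma, extended by zero to $U$. By \eqref{eq:prune},
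\begin{equation}\label{eq:pi}
0\leq1-a_B\leq\one_{Y_B}+W\one_{Y_B},\qquad N\pi_B=\kappa_Ba_B\quad\text{with}\quad1\leq\kappa_B\leq1+O(\ve L)\leq2.
\end{equation}

\medskip\noindent\textbf{Merging.}
Let $J'=\{s'_t:t\in[M]\}$ and $J''=\{s''_t:t\in[M]\}$ be the hybrids to be merged, indexed by the second coordinate. To each of their slots $s$ we attach the following statistics: the values at $x_s$ of the vectors in a fixed basis of $\mathcal V$, the value $\delta_{x_s}$, the number $\iota_s$, the indicator that $s$ is faulty, and the indicator that $s$ is a break of its hybrid. There are at most $4m+4\leq8m$ statistics. For each of them, put into $\mathcal A$ the vector whose $t$-th coordinate is its value at $s'_t$ minus its value at $s''_t$. Form $\mathcal B$ in the same way from the $2N$ statistics $W_{vx_s}$ and $W_{vx_{p(s)}}$, where $v\in U$.

Take $\xi$ from Lemma~\ref{lem:split}. The merged hybrid $J$ contains $s'_t$ if $\xi_t=1$ and $s''_t$ if $\xi_t=-1$. For every other $t$, it contains whichever of the two has the larger value of $\iota$. All choices here are made by a fixed deterministic rule.

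Compare $J$ with the fractional selection that gives weights $(1+\xi_t)/2$ and $(1-\xi_t)/2$ to $s'_t$ and $s''_t$. The two differ for at most $160m$ values of $t$, and the fractional selection exactly averages every statistic used in $\mathcal A$. So the sum of $\iota$ over $J$ is at least the average of the sums over $J'$ and $J''$. The numbers of faulty slots and of breaks in $J$ exceed the corresponding averages by at most $\tO(m)$. For breaks, we use here that $J$ switches between $J'$ and $J''$ only $\tO(m)$ times. Iterating over the levels proves (2), and shows that every stored hybrid has $\tO(m)$ breaks.

The same comparison gives
\[
\one_{x(J)}=\tfrac12(\one_{x(J')}+\one_{x(J'')})+h_J+\zeta_J,
\]
where $h_J$ is orthogonal to $\mathcal V$ and to $\delta$, $\|h_J\|_\infty\leq1/2$, and $\|\zeta_J\|_1\leq320m$. Put $R:=x(I)$, and let $\rho$ be the average of $\one_{x(J)}$ over the $q$ samples $J$. Iterating, we obtain
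\begin{equation}\label{eq:decomp}
\one_R=\rho+h+\zeta,\qquad h\perp\mathcal V,\quad h\perp\delta,\quad\|h\|_\infty\leq L,\quad\|\zeta\|_1=\tO(m).
\end{equation}
Finally, the constraints from $\mathcal B$ and \eqref{eq:negl} show that each merge satisfies
\begin{equation}\label{eq:load}
\left|\Lambda_J-\tfrac12(\Lambda_{J'}+\Lambda_{J''})\right|\leq L^{-8}(1+\Lambda_{J'}+\Lambda_{J''})+\negl,
\end{equation}
and likewise with $\Lambda^-$ in place of $\Lambda$.

\medskip\noindent\textbf{Typical outcomes.}
Call a set of slots \emph{tracked} if it is an initial segment of a sample or a hybrid that is stored at some time. Let $\bar\pi$ be the average of $\pi_B$ over all blocks. For $S\subseteq U$ and $y,z\in[-1,1]^U$, define
\[
g^S_{y,z}(v):=\sum_{u\in S}\sum_{u'\in U}W_{vu}W_{vu'}|y_u-z_{u'}|.
\]

\begin{claim}\label{clm:typical}
With probability at least $1/2$, all of the following hold.
\begin{enumerate}[(a)]
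\item $I$ has at most $16\ve\df(W)+\tO(m)$ faulty slots.
\item $\|\rho-M\bar\pi\|_1\leq m$.
\item Every tracked set $J$ satisfies $\Lambda_J\leq6\ve+\negl$ and $\Lambda_J^-\leq6\ve+\negl$.
\item For every tracked set $J$, and for $g=\delta$ and all functions $g=g^S_{y,z}$,
\[
\sum_{v\in x(J)}g(v)\leq O(\ve)\|g\|_1+\tO(m).
\]
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:typical}]
We exclude four events, each of probability at most $1/8$.

By Lemma~\ref{lem:stationary} and \eqref{eq:pi}, each slot is faulty with probability at most $2\df(W)/N$. By Markov's inequality, we may assume that the samples have at most $16\ve\df(W)$ faulty slots on average. This gives (a).

Next, $\rho-M\bar\pi=q^{-1}\sum_B(\one_{x(B)}-k\pi_B)$. The summands are martingale differences, each with expected squared $\ell_2$-norm at most $k$. Hence
\[
\E\|\rho-M\bar\pi\|_1\leq\sqrt{NM/q}\leq\sqrt\ve\,m,
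\]
and Markov's inequality gives (b).

For (c), first let $J$ be a sample and fix $v$. Each block contributes between $0$ and $k/D$ to $\Lambda_J(v)$, with conditional mean $k(W\pi_B)_v\leq2k/N$. Since $e^z\leq1+2z$ on $[0,1]$, we have $\E\exp(D\Lambda_J(v)/k)\leq\exp(4\ve D/k)$. Therefore
\[
\E\max\{\Lambda_J(v)-5\ve,0\}\leq\exp(-\ve D/k)\leq\exp(-L^{16}).
\]
The same holds for $\Lambda_J^-$, as each $x_{p(s)}$ in a block $B$ also has conditional law $\pi_B$. By Markov's inequality, we may assume that the sum of these excesses over all samples and vertices is at most $m/D$. Then both loads of every sample, and of its initial segments, are at most $5\ve+\negl$. Induction on the level using \eqref{eq:load} gives the bound $5\ve+O(L^{-7})+\negl$ for every stored hybrid. Here the error vectors accumulate additively, up to a total factor $(1+2L^{-8})^{2L}\leq2$. This proves (c).

For (d), put $\psi_A:=\min\{1,DW\one_A\}$ for $A\subseteq U$. We use the test functions $g=\psi_A\psi_{A'}$ with cost $c(g):=(|A|+|A'|)\log D$, indexed by pairs $(A,A')$, and $g=\delta$ with cost $0$. Let $\mu_s(g)$ be the conditional expectation of $g(x_s)$ given everything drawn before $x_s$. For each fixed set $J$ of slots,
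\[
\E\exp\Bigl(\sum_{s\in J}\bigl(g(x_s)-2\mu_s(g)\bigr)\Bigr)\leq1.
\]
Let $\partial J$ be the set of slots at which membership in $J$ changes, starting from non-membership. This set determines $J$, so $\sum_J(qD)^{-|\partial J|}=(1+1/(qD))^{qM}\leq e^m$. Similarly, $\sum_ge^{-c(g)}\leq1+e^{2m}$. Thus, outside an event of probability at most $2e^{-3}<1/8$, all sets $J$ and all test functions $g$ satisfy
\[
\sum_{s\in J}g(x_s)\leq2\sum_{s\in J}\mu_s(g)+c(g)+|\partial J|\log(qD)+3m+3.
\]
If $J$ is tracked, then $|\partial J|=\tO(m)$, and Lemma~\ref{lem:stationary} gives $\sum_{s\in J}\mu_s(g)\leq M/k+8\langle g,\Lambda_J^-\rangle$. By (c),
\begin{equation}\label{eq:test}
\sum_{v\in x(J)}g(v)\leq96\ve\|g\|_1+c(g)+\tO(m).
\end{equation}
This settles the case $g=\delta$.

Now let $S,S'\subseteq U$. Form independent random subsets $A\subseteq S$ and $A'\subseteq S'$ by keeping each element with probability $1/D$. The variable $Y=D(W\one_A)_v$ is a sum of independent variables in $[0,1]$, and its mean is $\mu=(W\one_S)_v\leq1$. So $\E Y^2\leq2\mu$. From $Y-Y^2/4\leq\min\{1,Y\}\leq Y$ we get $\mu/2\leq\E\psi_A(v)\leq\mu$. The expected cost of $\psi_A\psi_{A'}$ is at most $2m\log D$. Averaging \eqref{eq:test} over $A$ and $A'$ therefore proves the inequality in (d) for every function $(W\one_S)(W\one_{S'})$. It remains to integrate, using
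\[
g^S_{y,z}=\int_{-1}^1\Bigl((W\one_{S\cap\{y>\theta\}})(W\one_{\{z\leq\theta\}})+(W\one_{S\cap\{y\leq\theta\}})(W\one_{\{z>\theta\}})\Bigr)\,d\theta.\qedhere
\]
\end{proof}

Fix an outcome as in Claim~\ref{clm:typical}. We have established (1) and (2), and we now deduce (3) deterministically. Put
\[
U':=U\setminus R,\qquad f:=W\one_R-\ve,\qquad\gamma:=\ve^2L^2.
\]
The submatrix of $W$ on $U'$ has row sums $1-\ve-f_v$, so $f$ is the error that we have to correct.

\begin{claim}\label{clm:pointwise}
Every block $B$ satisfies $|X_B|=\tO(m)$ and $W\one_{Y_B}\leq O(\ve L)+\negl$. Moreover, $|f|\leq O(\ve^2L)+\negl$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:pointwise}]
The set $Z_B$ consists of the locations of at most $2L+1$ tracked sets, so $W\one_{Z_B}\leq O(\ve L)+\negl$ by (c). Now \eqref{eq:prune} gives $|X_B|\leq O(\ve L)|X_B|+\tO(m)$. Together with \eqref{eq:negl}, this proves the first two assertions. By \eqref{eq:pi}, it follows that $|W(N\pi_B-1)|\leq O(\ve L)+\negl$. Averaging over the blocks and using (b), we get $|W\rho-\ve|\leq O(\ve^2L)+\negl$. Finally, \eqref{eq:load} and (c) give $|W\one_R-W\rho|\leq O(L^{-7})+\negl$, and $L^{-7}\leq\ve^2L$.
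\end{proof}

\noindent\textbf{Correcting the degrees.}
A pointwise bound on $f$ is not enough, since no change of weights can correct an imbalance between the sides of a bipartite component. We measure obstructions of this kind by
\[
\calE_v(y):=\sum_{u\in U}W_{uv}|y_u+y_v|,\qquad\calE(y):=\sum_{v\in U}\calE_v(y).
\]
Since $W$ is a kernel, we have
\begin{equation}\label{eq:energy}
|(y+Wy)_v|\leq\calE_v(y),\qquad|\langle y,\one\rangle|\leq\calE(y),\qquad\calE(z)\leq\calE(y)+2\|y-z\|_1.
\end{equation}

\begin{claim}\label{clm:whole}
Every $y\in[-1,1]^U$ satisfies $|\langle y,f\rangle|\leq O(\gamma)\calE(y)+\tO(m)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:whole}]
Put $y':=(-W)^Ly$ and $z:=Wy'$. Both lie in $[-1,1]^U$. Telescoping gives $\|y-y'\|_1\leq L\|y+Wy\|_1\leq L\calE(y)$. By \eqref{eq:energy}, each of $\calE(y')$, $\|z+y'\|_1$ and $\calE(z)$ is $O(L)\calE(y)$. Claim~\ref{clm:pointwise} gives the required bound for $\langle y-y',f\rangle$. So it remains to bound $\langle y',f\rangle=\langle z,\one_R-\ve\rangle$.

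The projection of $z$ onto $\mathcal V^\perp$ has $\ell_2$-norm at most $2^{-L}\sqrt N$. Hence the vector $h$ in \eqref{eq:decomp} satisfies $|\langle z,h\rangle|\leq Lm$. By \eqref{eq:decomp} and (b),
\begin{equation}\label{eq:reduce}
\langle z,\one_R-\ve\rangle=\ve\langle z,N\bar\pi-1\rangle+\tO(m).
\end{equation}
Fix a block $B$. We have $\langle z,a_B\rangle=\frac12\sum_{u,v\notin Y_B}W_{uv}(z_u+z_v)$, and $\langle z,\one\rangle$ is the same sum taken over all $u,v$. So \eqref{eq:pi} gives
\[
|\langle z,N\pi_B-1\rangle|\leq O(\ve L)\calE(z)+\sum_{v\in Y_B}\calE_v(z).
\]
The vertices of $X_B$ contribute $\tO(m)$ to the sum. To handle $Z_B$, put $g:=g^U_{z,-y'}$. As $z_v=\sum_{u'}W_{vu'}y'_{u'}$, we have $\calE_v(z)\leq g(v)$. The identity
\[
z_u+y'_{u'}=(z_u+y'_u)-(y'_u+y'_v)+(y'_v+y'_{u'})
\]
shows that $\|g\|_1\leq\|z+y'\|_1+2\calE(y')=O(L)\calE(y)$. Applying (d) to the at most $2L+1$ tracked sets that make up $Z_B$, we conclude that
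\[
|\langle z,N\pi_B-1\rangle|\leq O(\ve L^2)\calE(y)+\tO(m).
\]
Average over $B$ and substitute into \eqref{eq:reduce}.
\end{proof}

We may only change weights inside $U'$, so we need the same estimate there. For $y\in\mathbb R^{U'}$, put $\calE'(y):=\sum_{u,v\in U'}W_{uv}|y_u+y_v|$.

\begin{claim}\label{clm:rest}
Every $y\in[-1,1]^{U'}$ satisfies $\bigl|\sum_{v\in U'}y_vf_v\bigr|\leq O(\gamma)\calE'(y)+\tO(m)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:rest}]
Extend $y$ to a vector in $[-1,1]^U$ so as to minimize $\calE(y)$. We omit the argument $y$ from $\calE$, $\calE_v$ and $\calE'$. For $v\in R$, replacing $y_v$ by $-y_{u'}$ cannot decrease $\calE_v$. Averaging over $u'$ with weights $W_{vu'}$ gives $\calE_v\leq g^U_{y,y}(v)$. On the other hand, $g^U_{y,y}(v)\leq2\calE_v$ for all $v\in U$. So (d) yields
\begin{equation}\label{eq:onR}
\sum_{v\in R}\calE_v\leq O(\ve)\calE+\tO(m).
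\end{equation}
Since $\calE\leq\calE'+2\sum_{v\in R}\calE_v$, it follows that $\calE\leq2\calE'+\tO(m)$. It therefore suffices to bound each term on the right of
\begin{equation}\label{eq:three}
\sum_{v\in U'}y_vf_v=\langle y,f\rangle+\ve\langle y,\one_R\rangle-\frac12\sum_{u,v\in R}W_{uv}(y_u+y_v)
\end{equation}
by $O(\gamma)\calE+\tO(m)$ in absolute value.

Claim~\ref{clm:whole} handles the first term. For the second, write
\[
\langle y,\one_R\rangle=\langle y+Wy,\one_R\rangle-\langle y,f\rangle-\ve\langle y,\one\rangle.
\]
This is $O(\ve)\calE+\tO(m)$ by \eqref{eq:energy}, \eqref{eq:onR} and Claim~\ref{clm:whole}.

For the third term, put $g:=g^R_{y,y}$. By the triangle inequality, \eqref{eq:onR} and (c),
\[
\|g\|_1\leq\sum_{u\in R}\calE_u+\sum_{v\in U}(W\one_R)_v\,\calE_v\leq O(\ve)\calE+\tO(m).
\]
Now average $|y_u+y_v|\leq|y_u-y_{u'}|+|y_{u'}+y_v|$ over $u'$ with weights $W_{vu'}$. Using (d), (c) and \eqref{eq:onR}, we obtain
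\[
\sum_{u,v\in R}W_{uv}|y_u+y_v|\leq\sum_{v\in R}g(v)+\sum_{v\in R}(W\one_R)_v\,\calE_v\leq O(\ve^2)\calE+\tO(m).
\]
As $\ve^2\leq\gamma$, all three terms in \eqref{eq:three} are bounded as required.
\end{proof}

By Claim~\ref{clm:rest} and homogeneity, there are $\eta=O(\gamma)$ and $\tau=\tO(m)$ such that
\[
\sum_{v\in U'}y_vf_v\leq\frac\eta2\calE'(y)+\tau\|y\|_\infty\qquad\text{for all }y\in\mathbb R^{U'}.
\]
The right side is the support function of the compact convex set
\[
\bigl\{\Gamma\one+\zeta:\ \Gamma\text{ is a symmetric }U'\times U'\text{ matrix},\ |\Gamma_{uv}|\leq\eta W_{uv},\ \|\zeta\|_1\leq\tau\bigr\}.
\]
By the separation theorem, $f|_{U'}=\Gamma\one+\zeta$ for some such $\Gamma$ and $\zeta$. Claim~\ref{clm:pointwise} gives $\|\zeta\|_\infty\leq\eta+\|f\|_\infty\leq O(\gamma)+\tO(m/D)$.

The matrix on $U'$ with entries $(W_{uv}+\Gamma_{uv})/(1-\ve)$ is nonnegative and has row sums $1-\zeta_v/(1-\ve)$. Let $W'$ be the kernel obtained from it by Lemma~\ref{lem:repair}. Its entries are at most
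\[
\frac{1+\eta}{(1-\ve)D}+O(\gamma/N)+\tO(D^{-2})\leq\frac{1+\ve/L}{(1-\ve)D}.
\]
Here we used $N>D$, $\gamma\leq2\ve/L^2$, and $D\geq L^{c_0}$ with $c_0$ sufficiently large. So $W'$ is $D'$-flat.

It remains to bound the defect. By \eqref{eq:pi}, (d) and Claim~\ref{clm:pointwise}, every block $B$ satisfies
\[
\langle\delta,N\pi_B\rangle\geq\df(W)-\langle\delta,\one_{Y_B}+W\one_{Y_B}\rangle\geq(1-O(\ve L))\df(W)-\tO(m).
\]
Hence \eqref{eq:decomp} and (b) give $\langle\delta,\one_R\rangle\geq(\ve-O(\gamma))\df(W)-\tO(m)$, and so
\[
\df(W')\leq\frac{1+\eta}{1-\ve}\bigl(\df(W)-\langle\delta,\one_R\rangle\bigr)+\tO(m)\leq(1+\ve/L)\df(W)+\tO(m).
\]
This proves (3), and with it the theorem.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:proof}

For bounded $d\geq3$, both theorems are trivial once $C$ is large, so we continue to assume that $d$ is large. The constant $c_0$ is now fixed, and $\tO$ may depend on it.

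Both proofs iterate Theorem~\ref{thm:round}. We start from a $D_0$-flat kernel $W_0$ with $d/25\leq D_0\leq d$ and $\df(W_0)=\tO(n/d)$. As long as $D_j\geq L^{c_0}$, we apply the theorem to $W_j$ and choose a \emph{successful} outcome, meaning one that satisfies (1)--(3). We then put $W_{j+1}:=W'$ and $D_{j+1}:=D'$. The parameters $N_j,D_j,m_j,k_j,M_j,\ve_j$ do not depend on the outcomes chosen.

Since $1\leq D_{j+1}\leq e^{-\ve_j}D_j$, we have $\sum_j\ve_j\leq L$. So there are at most $L^5$ rounds, and $\prod_j(1+\ve_j/L)\leq e$. As $m_{j+1}=(1+\ve_j/L)m_j$, it follows that
\begin{equation}\label{eq:iterate}
m_j=O(n/d)\qquad\text{and}\qquad\df(W_j)=\tO(n/d)\qquad\text{for all }j.
\end{equation}
Thus the output hybrids have $\tO(n/d)$ breaks and faulty slots in total. When the iteration stops, only $N_j=m_jD_j=\tO(n/d)$ vertices remain.

We also need an ordering of a forest in which a break destroys few edges. Fix a linear order on the isomorphism classes of rooted trees in which smaller trees come first. A \emph{sorted order} of a rooted forest lists its components one after another, each in depth-first preorder, visiting the children of every vertex in nondecreasing order of their subtrees.

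\begin{lemma}\label{lem:order}
Let $F$ be a rooted forest in which each vertex has at most $\Delta$ children, and let $J$ be an interval of at most $d$ vertices in a sorted order. Then at most $\Delta(L+2)$ vertices of $J$ have a parent outside $J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Write $F_v$ for the subtree rooted at $v$, and note that it is an interval. So all the parents in question are ancestors of the first vertex of $J$. List them as $v_1,\dots,v_j$, starting from the deepest. For $i\geq2$, let $w_i$ be a child of $v_i$ in $J$. It comes after the child of $v_i$ whose subtree contains $v_{i-1}$, so $|F_{w_i}|\geq|F_{v_{i-1}}|$. Hence $|F_{v_i}|\geq2|F_{v_{i-1}}|$, and so $|F_{v_i}|\geq2^i$. If $j\geq3$, then $F_{w_{j-1}}$ precedes $w_j$ and therefore lies in $J$. This gives $2^{j-2}\leq d$, so $j\leq L+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
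Root each component of $F$ and take a sorted order. Let $W_0$ be the adjacency matrix of $G$ divided by $d$, and let $D_0:=d$.

In each round, identify the next $M$ vertices of $F$ with $[M]$, and give all samples the same deterministic shapes, as follows. If a vertex has a parent in $F$ that lies in the same block, we keep this parent. Otherwise we use the first vertex of the block. Take a successful outcome with output $\{(\sigma(t),t):t\in[M]\}$, and map each vertex $t$ to the location of $(\sigma(t),t)$. After the last round, extend the map arbitrarily to a bijection.

The breaks divide the vertices treated in the rounds into $\tO(n/d)$ intervals, each embedded according to one block of one sample. The edge from a vertex $t$ to its parent in $F$ is mapped to an edge of $G$ unless $t$ was left over at the end, or its slot is faulty, or its parent lies outside its interval. The first two cases occur $\tO(n/d)$ times. By Lemma~\ref{lem:order}, the third occurs $\tO(\Delta n/d)$ times.
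\end{proof}

Theorem~\ref{thm:count} is not a formal consequence of Theorem~\ref{thm:main}. Naming a deleted edge costs about $\log n$ bits, which is too much when $n$ is very large compared with $d$. We avoid this cost by running the procedure on random shapes and identifying each piece by its location in $G$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The graph $G$ has a dominating set of size at most $n(1+\log(d+1))/(d+1)$; see~\cite[Theorem~1.2.2]{AS}. If a dominating set of a connected graph induces several components, then two of them can be joined by adding at most two vertices. So $G$ has a connected dominating set $S$ of size $O(n\log d/d)$. Fix a spanning tree of $G[S]$, which we call the \emph{backbone}.

Apply Lemma~\ref{lem:repair} to the adjacency matrix of $G-S$ divided by $d$. Here $\|\zeta\|_1\leq|S|$, $\|\zeta\|_\infty\leq1$ and $n-|S|\geq d/2$. We obtain a $(d/25)$-flat kernel $W_0$ on $V(G)\setminus S$ with defect at most $9|S|$, and start the iteration from it.

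Consider one round. Let $\mathcal P$ be the set of isomorphism classes of rooted $k$-vertex trees in which each vertex has at most $3L$ children. Through the sorted order, distinct members of $\mathcal P$ give distinct shapes. We give each block a uniformly random shape from $\mathcal P$.

\begin{claim}\label{clm:shapes}
We have $|\mathcal P|\geq\alpha^k/k^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:shapes}]
Let $r_{i,j}$ be the number of unlabeled rooted forests with $i$ vertices and $j$ components. Since $\alpha>2$ and $\sum_ir_i\alpha^{-i}<\infty$,
\[
\sum_{i,j}r_{i,j}\alpha^{-i}2^j=\prod_{i\geq1}(1-2\alpha^{-i})^{-r_i}<\infty.
\]
A rooted tree outside $\mathcal P$ arises by attaching a forest with more than $3L$ components to a vertex of a smaller rooted tree. The number of such trees is at most
\[
\sum_{i<k}\sum_{j>3L}k\,r_{k-i}\,r_{i,j}=O(k\alpha^k2^{-3L})=O(\alpha^k/k^2).
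\]
As $k\geq L/2$ is large (we may take $c_0\geq21$), the claim follows from Theorem~\ref{thm:otter}.
\end{proof}

In a successful outcome, cut the output hybrid just before each break and each faulty slot. Each resulting interval lies in one block. Restrict the shape of that block to the interval, and call the components \emph{fragments}. By \eqref{eq:iterate} and Lemma~\ref{lem:order}, there are $\tO(n/d)$ fragments, and the locations embed them disjointly into $G-S$. Each fragment consists of consecutive slots, and is an initial segment of the sorted order of the subtree at its root.

The \emph{record} of the outcome is the set of pairs
\[
(\text{location of the root of a fragment},\ \text{ordered shape of that fragment}).
\]
Note that the record does not say which slots a fragment occupies.

\begin{claim}\label{clm:records}
The successful outcomes of a round have at least $\alpha^M\exp(-\tO(n/d))$ distinct records.
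\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:records}]
The \emph{pattern} of a successful outcome consists of the set $I$ of slots, the slots that are roots of fragments, and the parents of these root slots. It is specified by two sets of $\tO(n/d)$ slots, out of $qM\leq4d^2n$, and by one of at most $d$ choices for each root. So there are $\exp(\tO(n/d))$ possible patterns.

Fix a pattern and a record. While the procedure runs, we guess $p(s)$ for each slot $s$ in the set $I$ given by the pattern. If $s$ is listed as a root, we guess its listed parent. Otherwise, let $s_0$ be the last listed root before $s$. Its location $x_{s_0}$ has already been drawn. We look up this location in the record, place the corresponding shape on the slots starting at $s_0$, and guess accordingly. If this is impossible, we guess arbitrarily.

Each guess is made before $p(s)$ is drawn. By the definition of $\iota_s$, the variable that equals $e^{\iota_s}$ for a correct guess and $0$ otherwise has conditional expectation at most $1$. So the product of these variables over $s\in I$ has expectation at most $1$. If the outcome is successful and has the fixed pattern and record, then all guesses are correct. The sum of $\iota_s$ over any block is $\log|\mathcal P|$, so by (2) the product is then at least $|\mathcal P|^{M/k}$. By Markov's inequality and Claim~\ref{clm:shapes}, this event has probability at most
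\[
|\mathcal P|^{-M/k}\leq\alpha^{-M}\exp(\tO(n/d)).
\]
Sum over the patterns, and recall that success has probability at least $1/2$.
\end{proof}

For each record, choose one successful outcome that produces it, and continue the iteration from that outcome. Since $\sum_jM_j=n-\tO(n/d)$ and there are at most $L^5$ rounds, we obtain at least $\alpha^n\exp(-\tO(n/d))$ distinct sequences of records. For each sequence, take the backbone and all embedded fragments. Regard each leftover vertex as a one-vertex fragment, and join the root of every fragment to one of its neighbors in $S$. The result is a spanning tree of $G$.

It remains to show that at most $\exp(\tO(n/d))$ sequences give a tree isomorphic to a fixed tree $T$. For each such sequence, fix an isomorphism and write down the following data.
\begin{itemize}
\item The set $Y\subseteq V(T)$ corresponding to $S$ and the roots of the fragments, and the set corresponding to the last vertices of the fragments. Both sets have size $\tO(n/d)$, so there are $\exp(\tO(n/d))$ choices.
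\item The restriction $Y\to V(G)$ of the isomorphism. As $T[Y]$ is connected, there are at most $nd^{|Y|}$ choices. This is $\exp(\tO(n/d))$, because $n\leq de^{n/d}$.
\item For each root, the round in which it was embedded, or the fact that it was left over. There are at most $(L^5+1)^{|Y|}$ choices.
\end{itemize}
Deleting the edges of $T[Y]$ reveals each fragment as a rooted tree with its last vertex marked, together with its round and the location of its root. This also determines its ordered shape. Indeed, along the path from the root to the last vertex, each vertex is the last child of its parent within the fragment. All subtrees hanging off this path are complete subtrees of the original shape, so they appear in sorted order. Hence the data determine the sequence of records, and $|\Tun(G)|\geq\alpha^n\exp(-\tO(n/d))$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

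We have determined, up to powers of $\log d$, both how well an arbitrary regular graph accommodates a prescribed forest and how far it can fall short of Otter's formula. We close with some comments and questions.

\medskip
\textbf{$\bullet$ Dependence on the maximum degree.}
The factor $\Delta$ in Theorem~\ref{thm:main} cannot be improved. Let $3\leq\Delta\leq d$, and let $s$ be the largest multiple of $4$ with $s\leq\Delta+1$. Choose $h\in(d,d+s]$ with $h\equiv s/2\pmod s$. As $h$ is even, there is a $d$-regular graph on $h$ vertices. Let $G$ consist of an even number of disjoint copies of it, and let $F$ consist of $n/s$ stars on $s$ vertices. If a component of $G$ receives $j$ centers, then the images of at least $|h-js|\geq s/2$ edges of $F$ leave this component. So every bijection loses at least $sn/(4h)=\Omega(\Delta n/d)$ edges.

\medskip
\textbf{$\bullet$ The logarithmic factors.}
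We did not optimize $C$, and our argument does not give the single logarithm in Beke's conjecture. One can ask the same for embeddings.

\begin{question}
Does Theorem~\ref{thm:main} hold with the bound $O(\Delta n\log d/d)$?
\end{question}

\textbf{$\bullet$ Almost regular graphs.}
Suppose that $G$ has maximum degree at most $d$ and average degree $(1-\beta)d$. Lemma~\ref{lem:repair} gives a $(d/25)$-flat kernel with defect at most $9\beta n$, provided $\beta\leq1/2$. Starting from this kernel, the proof of Theorem~\ref{thm:main} loses only $O(\beta n\log d)$ additional edges. Unbalanced complete bipartite graphs show that a loss of order $\beta n$ can be unavoidable, even for a path.

\medskip
\textbf{$\bullet$ Anticoncentration.}
A conjecture in~\cite{BBKW} states that an $n$-vertex tree has at most $(d/e)^n\exp(O(n\log d/d))$ embeddings into an $n$-vertex graph of maximum degree $d$. Our results do not address this upper bound. It would be interesting to know whether the scarcity of large eigenvalues can be exploited there too.

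\end{document}
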